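\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat*{\section}{\normalfont\large\bfseries}
\titleformat*{\subsection}{\normalfont\bfseries}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wx}{\widehat{x}}
\newcommand{\wy}{\widehat{y}}
\newcommand{\wB}{\widehat{B}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\dint}{\,\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}

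\begin{document}

\title{A short proof of the rates of multivariate normal approximation for stabilizing functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulte and Yukich studied vectors of sums of exponentially stabilizing scores of a marked Poisson process on $\R^d$, $d\geq 2$, with intensity parameter $s$. They showed that the $\dd_2$-, $\dd_3$-, and $\dd_{convex}$-distances from the Gaussian limit are $O(s^{-1/d})$, and that those from the Gaussian vector with the exact covariances are $O(s^{-1/2})$. We give a short self-contained proof of both theorems, which uses no Malliavin calculus and no earlier normal approximation result. Convex sets are handled by one weighted error bound for the trapezoidal rule, and the covariances by a change of measure. Monotonicity of the radius of stabilization and regularity of the underlying window turn out to be unnecessary.
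\end{abstract}

\section{Introduction}

Let $\cP_{sg}$, $s\geq 1$, be a Poisson process on $\R^d$, $d\geq 2$, with intensity $sg$, where $g$ is bounded. Many statistics of random graphs and complexes can be written as
\[
\sum_{x\in\cP_{sg}\cap A}\xi_s(x,\cP_{sg}),
\]
with a bounded set $A$ and a score $\xi_s$ that is determined by the points within a random distance of order $s^{-1/d}$ from $x$. Take $m$ such statistics, center them, divide by $\sqrt{s}$, and call the resulting vector $F_s$. Let $\Sigma(s)$ be its covariance matrix and $\Sigma$ the limit of $\Sigma(s)$. The main theorem of Schulte and Yukich \cite[Theorem 2.1]{SY} states that $F_s$ is within $O(s^{-1/d})$ of the Gaussian vector $N_\Sigma$, for smooth test functions and also uniformly over convex sets. This rate improves on \cite{PW} and is in general sharp. The companion result \cite[Theorem 2.2]{SY} gives the rate $s^{-1/2}$ for $N_{\Sigma(s)}$. The purpose of this paper is to prove both theorems from scratch in a few pages.

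The proof in \cite{SY} has three layers. The first is the multivariate second order Poincar\'e inequality of \cite{SY2}, which rests on Malliavin calculus and involves, for convex sets, six integrals of difference operators. The second consists of the estimates for these operators from \cite{LSY}. The third is the bound $|\Sigma(s)-\Sigma|=O(s^{-1/d})$, obtained by a long coupling argument. Since then, the Poincar\'e inequalities have been sharpened for smooth test functions \cite{T} and in the univariate case \cite{TY}, and Kasprzak and Peccati \cite{KP} have carried the method of \cite{SY2} over to functions of independent variables. We are not aware of another proof of the full theorem.

We replace the first layer by a bound for functions of independent variables, Theorem \ref{thm:general}. Its starting point is Chatterjee's covariance identity \cite{Ch}. By a symmetry that Fang and Koike \cite{FK} exploited for exchangeable pairs, the remainder in Gaussian interpolation is exactly the error of the trapezoidal rule. The simplification comes from the pointwise bound \eqref{eq:key} on this error. It separates the position of the random vector from the size of its increment, and it holds for small and large increments alike. As a result, only the mean and the variance of one scalar sum are needed to control the remainder.

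The second layer then shrinks to an estimate for the effect of resampling one small cube. For the third layer we do not couple $\cP_{sg}$ with a stationary process. We compare their laws on small balls in the Hellinger distance, so that the Cauchy--Schwarz inequality yields the factor $s^{-1/d}$ with no loss in the exponent.

Apart from elementary facts, we use three textbook results: the Mecke formula, the Efron--Stein inequality, and the bound on the Gaussian measure of a neighborhood of the boundary of a convex set. Each is stated where it is first needed.

Section \ref{sec:results} contains the setting and the two theorems. The general bound is proved in Section \ref{sec:general} and applied to stabilizing functionals in Section \ref{sec:proofs}. Section \ref{sec:cov} treats the covariances.

\section{Main results}\label{sec:results}

\subsection{Notation and definitions}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of vectors and of matrices, $\|\cdot\|_{op}$ for the operator norm, and $\|Z\|_q:=(\E|Z|^q)^{1/q}$. The closed ball with center $x$ and radius $r$ is $B(x,r)$, Lebesgue measure is $\lambda_d$, and $N_\Theta$ is a centered Gaussian vector with covariance matrix $\Theta$.

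\medskip
\noindent{\bf Marked Poisson processes.}
Fix $d\geq2$, a measurable set $W\subseteq\R^d$, a bounded measurable $g:W\to[0,\infty)$, extended by zero, and a probability space $(\MM,\mathbb{Q}_\MM)$ of marks. The Poisson processes $\cP_{sg}$ and $\cP_u$, $u>0$, on $\R^d\times\MM$ have densities $sg$ and $u$ with respect to $\lambda_d\otimes\mathbb{Q}_\MM$. In particular, $\cP_{sg(x)}$ is stationary. The letter $\M$ stands for a locally finite marked configuration, on which translations and dilations act through the spatial coordinate. We put $\wB(x,r):=B(x,r)\times\MM$ and $\wx:=(x,M_x)$, where $M_x$ is an independent mark with law $\mathbb{Q}_\MM$, and $\M^{\wx}:=\M\cup\{\wx\}$.

\medskip
\noindent{\bf Score functions.}
For $i\in\{1,\dots,m\}$ let $A_i\subseteq W$ be bounded and measurable, and let $f_i:A_i\to\R$ be bounded and measurable, extended by zero. Let $\xi_s^{(i)}((x,m_x),\M)$, $s\geq1$, be measurable real-valued scores, with the convention that $(x,m_x)$ is added to $\M$ if it is absent. Put
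\[
H_s^{(i)}:=\sum_{(x,m_x)\in\cP_{sg}}f_i(x)\,\xi_s^{(i)}((x,m_x),\cP_{sg}),\qquad
F_s:=s^{-1/2}\big(H_s^{(i)}-\E H_s^{(i)}\big)_{i=1,\dots,m},
\]
and let $\Sigma(s)=(\sigma_{ij}(s))$ be the covariance matrix of $F_s$. The scores are \emph{scaled} if there are measurable $\xi^{(i)}$ and constants $C^{(i)}$ with
\begin{gather}
\xi_s^{(i)}((x,m_x),\M)=\xi^{(i)}((x,m_x),x+s^{1/d}(\M-x)),\label{eq:scaled}\\
|\xi^{(i)}((x,m_x),\M)-\xi^{(i)}((x+z,m_x),\M+z)|\leq C^{(i)}|z|,\qquad x,x+z\in W.\label{eq:shift}
\end{gather}

\medskip
\noindent{\bf Radius of stabilization.}
A measurable function $R_s$ with values in $[0,\infty)$ is a \emph{radius of stabilization} if
\begin{equation}\label{eq:radius}
\xi_s^{(i)}((x,m_x),\M\cup\A)=\xi_s^{(i)}\big((x,m_x),(\M\cup\A)\cap\wB(x,R_s((x,m_x),\M))\big)
\end{equation}
for all $i$, $x\in W$, $m_x$, $\M$, and all sets $\A$ of at most one marked point. It is \emph{intrinsic} if
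\begin{equation}\label{eq:intrinsic}
\one\{R_s((x,m_x),\M)\leq r\}=\one\{R_s((x,m_x),\M\cap\wB(x,r))\leq r\},\qquad r\geq0.
\end{equation}

\medskip
\noindent{\bf Stabilization and moment conditions.}
For fixed positive constants $C_{stab}$, $c_{stab}$, $C_{mom}$, $p$ and a process $\cP$, consider the bounds
\begin{gather}
\PP(R_s(\wx,\cP)\geq r)\leq C_{stab}\exp(-c_{stab}sr^d),\qquad r\geq0,\label{eq:stab}\\
\E|\xi_s^{(i)}(\wx,\cP)|^{6+p}\leq C_{mom},\qquad \E|\xi_s^{(i)}(\wx,\cP^{\wy})|^{6+p}\leq C_{mom},\label{eq:mom}
\end{gather}
for all $i$, $s\geq1$, and $x\in W$. We say that they hold \emph{for the input} if they hold for $\cP=\cP_{sg}$ and all $y\in W$. They hold \emph{for the stationary processes} if they hold for $\cP=\cP_{sg(z)}$, for all $z\in W$ with $g(z)>0$ and all $y\in\R^d$.

\medskip
\noindent{\bf Covariance matrix.}
For scaled scores, $\Sigma=(\sigma_{ij})$ is given by
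\begin{equation}\label{eq:sigma}
\begin{split}
\sigma_{ij}:={}&\int_{A_i\cap A_j}\E\big[\xi^{(i)}(\wx,\cP_{g(x)})\,\xi^{(j)}(\wx,\cP_{g(x)})\big]f_i(x)f_j(x)g(x)\dint x\\
&+\int_{A_i\cap A_j}\int_{\R^d}\Big(\E\big[\xi^{(i)}(\wx,\cP_{g(x)}^{\widehat{x+z}})\,\xi^{(j)}((x,M_{x+z}),\cP_{g(x)}^{\wx}-z)\big]\\
&\qquad-\E\xi^{(i)}(\wx,\cP_{g(x)})\,\E\xi^{(j)}((x,M_{x+z}),\cP_{g(x)}-z)\Big)f_i(x)f_j(x)g(x)^2\dint z\dint x.
\end{split}
\end{equation}
Section \ref{sec:cov} shows in particular that these integrals converge under the assumptions of Theorem \ref{thm:main}.

\medskip
\noindent{\bf Distances.}
Each of our distances between random vectors $Y$ and $Z$ in $\R^m$ has the form $\sup_h|\E h(Y)-\E h(Z)|$. For $\dd_3$, the function $h$ is $C^3$ with second and third partial derivatives bounded by one in absolute value. For $\dd_2$, it is $C^2$ and $1$-Lipschitz with $\|\Hess h\|_{op}\leq1$. For $\dd_{convex}$, it is the indicator of a measurable convex set.

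\subsection{Statements of the main results}

\begin{theo}\label{thm:main}
Let $g$ be Lipschitz on $W$. For each $i$, let $f_i$ be $1$-Lipschitz on $A_i$ and let
\begin{equation}\label{eq:boundary}
\limsup_{r\to0}\,r^{-1}\lambda_d(\{x\in\R^d:\dist(x,\partial A_i)\leq r\})<\infty.
\end{equation}
Suppose that the scores are scaled and have intrinsic radii of stabilization, and that \eqref{eq:stab} and \eqref{eq:mom} hold for the input and for the stationary processes.
\begin{itemize}
\item[(a)] We have $\dd_3(F_s,N_\Sigma)\leq Cs^{-1/d}$ for all $s\geq1$.
\item[(b)] If $\Sigma$ is positive definite, then $\dd(F_s,N_\Sigma)\leq Cs^{-1/d}$ for all $s\geq1$ and $\dd\in\{\dd_2,\dd_{convex}\}$.
\end{itemize}
Here $C$ depends only on $d$, $m$, $g$, the $A_i$, the $\|f_i\|_\infty$, the constants in \eqref{eq:shift}, \eqref{eq:stab}, and \eqref{eq:mom}, and in part (b) on $\Sigma$.
\end{theo}

\begin{theo}\label{thm:exact}
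Suppose only that the scores have radii of stabilization and that \eqref{eq:stab} and \eqref{eq:mom} hold for the input. Let $s\geq1$.
\begin{itemize}
\item[(a)] We have $\dd_3(F_s,N_{\Sigma(s)})\leq Cs^{-1/2}$.
\item[(b)] If $\Sigma(s)$ is positive definite and $\beta_s:=\|\Sigma(s)^{-1}\|_{op}^{1/2}$, then
\[
\dd_2(F_s,N_{\Sigma(s)})\leq C\beta_s s^{-1/2}\quad\text{and}\quad
\dd_{convex}(F_s,N_{\Sigma(s)})\leq C\max\{\beta_s,\beta_s^3\}s^{-1/2}.
\]
\end{itemize}
Here $C$ depends only on $d$, $m$, $\|g\|_\infty$, the $A_i$, the $\|f_i\|_\infty$, and the constants in \eqref{eq:stab} and \eqref{eq:mom}.
\end{theo}

\noindent{\em Remarks.}
(i) (Comparison with \cite{SY}.) These statements contain Theorems 2.1 and 2.2 of \cite{SY}. There, \eqref{eq:radius} and \eqref{eq:mom} are assumed for up to nine added points, and the first theorem also requires that $R_s$ be monotone and that $\partial W$ satisfy a condition like \eqref{eq:boundary}. The $\dd_2$-bound in \cite[Theorem 2.2]{SY} carries the factor $\max\{\beta_s^2\|\Sigma(s)\|_{op}^{1/2},\beta_s^3\|\Sigma(s)\|_{op}\}$, which is at least $\beta_s$.

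\smallskip
\noindent(ii) (Scope.) We do not revisit the applications, the lower bounds, or the version for metric spaces in \cite{SY}, and we do not track the dependence of constants on $m$.

\section{Multivariate normal approximation of functions of independent variables}\label{sec:general}

Let $X=(X_j)_{j\in\N}$ be a sequence of independent random elements and let $X'$ be an independent copy. Let $X^j$ be $X$ with $X_j$ replaced by $X_j'$, and let $X^{[j]}:=(X_1',\dots,X_j',X_{j+1},\dots)$, so that $X^{[0]}=X$. For a centered square integrable vector $F=F(X)$ in $\R^m$ put
\[
D_j:=F(X^j)-F(X),\qquad U_j:=F(X^{[j]})-F(X^{[j-1]}).
\]
These two vectors have the same law. We assume that $\sum_j\E|D_j|^2<\infty$ and define
\[
T:=\frac12\sum_jU_jD_j^\top,\qquad S_a:=\sum_j|U_j|\,|D_j|^{1+a}.
\]
In this section, $C$ denotes constants depending only on $m$ and $a$.

\begin{theo}\label{thm:general}
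Let $\Theta\in\R^{m\times m}$ be positive semi-definite. In (b) and (c) let it be positive definite, and put $\beta:=\|\Theta^{-1}\|_{op}^{1/2}$.
\begin{itemize}
\item[(a)] $\dd_3(F,N_\Theta)\leq C(\|T-\Theta\|_1+\E S_1)$.
\item[(b)] $\dd_2(F,N_\Theta)\leq C(\|T-\Theta\|_1+\beta\,\E S_1)$.
\item[(c)] If $a\in(1,2]$ and $\E S_a^2<\infty$, then
\[
\dd_{convex}(F,N_\Theta)\leq C\max\{\beta,\beta^3\}\Big(\|T-\Theta\|_2+(\E S_a)^{1/a}+(\Var S_a)^{1/(2a+2)}\Big).
\]
\end{itemize}
\end{theo}

\noindent{\em Remark.} Parts (a) and (b) are variants of \cite[Theorem 2.1]{KP}, and part (c) takes the place of \cite[Theorem 2.2]{KP} and \cite[Theorem 1.2]{SY2}. The plan of deriving an inequality with $\dd_{convex}$ on both sides, by means of an $L^2$-bound on the Hessian and variance estimates, is due to \cite{SY2}.

\medskip
We prepare the proof with an exact formula. Let $N:=N_\Theta$ be independent of $(X,X')$. Let $h$ be a $C^2$-function with bounded Hessian or, if $\Theta$ is positive definite, any bounded measurable function. For $t\in[0,1]$ put
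\[
\gamma_t:=\sqrt{1-t^2},\qquad h_t(w):=\E h(w+tN),\qquad \psi(t):=\E h(\gamma_tF+tN)=\E h_t(\gamma_tF).
\]
Then $\psi(0)=\E h(F)$ and $\psi(1)=\E h(N)$. The function $\psi$ is continuous on $(0,1]$, and also at $0$ in the $C^2$ case. For $t\in(0,1)$ let
\[
G_t(w):=(\Hess h_t)(\gamma_tw),\qquad
\rho_t(w,v):=\int_0^1G_t(w+uv)\dint u-\frac{G_t(w)+G_t(w+v)}{2}.
\]
Thus $\rho_t$ is the error of the trapezoidal rule for $G_t$. The next lemma combines a fixed-order form of \cite[Lemma 2.3]{Ch} with the symmetry argument of \cite[Section 3.1]{FK}.

\begin{lemm}\label{lem:identity}
The covariance matrix of $F$ is $\E T$, and for $t\in(0,1)$,
\begin{equation}\label{eq:identity}
\psi'(t)=t\,\E\Big[\langle\Theta-T,G_t(F)\rangle-\frac12\sum_j\langle U_jD_j^\top,\rho_t(F,D_j)\rangle\Big].
\end{equation}
\end{lemm}

\begin{proof}
Let $\phi:\R^m\to\R^m$ be Lipschitz. We have $U_1+\dots+U_n=F(X^{[n]})-F$. Moreover $F(X^{[n]})\to F(X')$ in $L^2$, because $F$ is an $L^2$-limit of functions of finitely many coordinates. Since $F(X')$ is centered and independent of $X$, this gives $\E F\phi(F)^\top=-\sum_j\E U_j\phi(F)^\top$. Swapping $X_j$ and $X_j'$ preserves the law of $(X,X')$, changes the signs of $U_j$ and $D_j$, and exchanges $F$ and $F+D_j$. Hence
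\begin{equation}\label{eq:cov}
\E F\phi(F)^\top=\frac12\sum_j\E U_j\big(\phi(F+D_j)-\phi(F)\big)^\top.
\end{equation}
The choice $\phi(w)=w$ proves the first claim.

Now take $\phi(w):=\gamma_t^{-1}(\nabla h_t)(\gamma_tw)$, whose Jacobian is the bounded function $G_t$. The heat equation $\partial_th_t=t\langle\Theta,\Hess h_t\rangle$ and \eqref{eq:cov} give
\begin{align*}
t^{-1}\psi'(t)&=\E\langle\Theta,G_t(F)\rangle-\E\langle F,\phi(F)\rangle\\
&=\E\langle\Theta,G_t(F)\rangle-\frac12\sum_j\E\Big\langle U_jD_j^\top,\int_0^1G_t(F+uD_j)\dint u\Big\rangle.
\end{align*}
By the same swap, $\E\langle U_jD_j^\top,G_t(F+D_j)\rangle=\E\langle U_jD_j^\top,G_t(F)\rangle$. Inserting the definition of $\rho_t$ yields \eqref{eq:identity}.
\end{proof}

By inner regularity, and since convex hulls of compact sets are compact, it suffices to consider compact convex sets $K$ in the definition of $\dd_{convex}$. For $r>0$ the sets $K^r:=K+B(0,r)$ and $K^{-r}:=\{w:B(w,r)\subseteq K\}$ are again compact and convex. With $I$ the identity matrix, we have the classical bound \cite[Corollary 3.2]{BR}
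\begin{equation}\label{eq:shell}
\PP(N_I\in K^r\setminus K^{-r})\leq Cr.
\end{equation}
It leads to a standard smoothing inequality (see \cite{BR,Go}), whose proof we include.

\begin{lemm}\label{lem:smoothing}
Let $\Theta=I$, $\kappa:=\dd_{convex}(F,N)$, and $\kappa_\tau:=\dd_{convex}(\gamma_\tau F+\tau N,N)$. There is $C_0\geq1$, depending only on $m$, such that $\kappa\leq2\kappa_\tau+C_0\tau$ for $\tau\in(0,1/2]$.
\end{lemm}

\begin{proof}
Let $\nu(K):=\PP(F\in K)-\PP(N\in K)$ and $\sigma:=\tau/\gamma_\tau\leq2\tau$. Dividing both vectors by $\gamma_\tau$ and using $\gamma_\tau^{-2}=1+\sigma^2$ shows that $\kappa_\tau=\sup_K|\E\nu(K-\sigma N)|$. Choose $r\leq C\tau$ with $\PP(\sigma|N|\leq r)=3/4$. For $|z|\leq r$ we have
\[
K^{-2r}\subseteq K^{-r}-z\subseteq K\subseteq K^r-z\subseteq K^{2r},
\]
so $\pm\nu(K^{\pm r}-z)\geq\pm\nu(K)-C\tau$ by \eqref{eq:shell}. For all other $z$ we use $|\nu(K^{\pm r}-z)|\leq\kappa$. Thus $\kappa_\tau\geq\frac34(|\nu(K)|-C\tau)-\frac14\kappa$, and it remains to take the supremum over $K$.
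\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In (a) and (b), $\Hess h_t(w)=\E\Hess h(w+tN)$, so $|G_t|\leq C$. In (a), $G_t$ is also $C$-Lipschitz. In (b) it is $C\beta/t$-Lipschitz, because the gradient of the density of $tN$ has $L^1$-norm $t^{-1}\E|\Theta^{-1}N|\leq C\beta/t$. Hence $t|\rho_t(w,v)|$ is at most $C|v|$ in (a) and at most $C\beta|v|$ in (b). Integrating \eqref{eq:identity} over $(0,1)$ proves both parts.

We turn to (c). Passing from $(F,\Theta)$ to $(\Theta^{-1/2}F,I)$ preserves the distance, multiplies $|T-\Theta|$ by at most $\beta^2$, and multiplies $S_a$ by at most $\beta^{2+a}$. The exponents $2$, $(2+a)/a$, and $(2+a)/(1+a)$ lie in $[1,3]$. So it suffices to show, for $\Theta=I$ and any square integrable $S\geq S_a$, that
\begin{equation}\label{eq:goal}
\kappa\leq C\big(\|T-I\|_2+(\E S)^{1/a}+(\Var S)^{1/(2a+2)}\big).
\end{equation}
We may assume $\kappa>0$ and choose $\tau:=\kappa/(2C_0)$. Lemma \ref{lem:smoothing} then gives $\kappa\leq4\kappa_\tau$. Here $\kappa_\tau$ is the supremum of $|\psi(1)-\psi(\tau)|$ over $h=\one_K$, with $K$ nonempty, compact, and convex. Fix such a set and define the weight
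\[
\omega_t(w):=\big(1+\dist(\gamma_tw,\partial K)/t\big)^{-a}\in(0,1].
\]

A partial derivative of $h_t$ of order $k\geq1$ at $z$ equals $t^{-k}\E[(h(z+tN)-h(z))P(N)]$, where $P$ is a Hermite polynomial with $\E P(N)=0$. The difference vanishes unless $t|N|\geq\dist(z,\partial K)$, so its modulus is at most $(1+|N|)^a(1+\dist(z,\partial K)/t)^{-a}$. Taking $k=2$ and $k=4$, we get
\[
|G_t|\leq Ct^{-2}\omega_t\qquad\text{and}\qquad|\nabla^2G_t|\leq Ct^{-4}\omega_t.
\]
The triangle inequality gives $\omega_t(w+uv)\leq(1+|v|/t)^a\omega_t(w)$ for $u\in[0,1]$. The error $|\rho_t(w,v)|$ is bounded both by $2\sup|G_t|$ and by $C|v|^2\sup|\nabla^2G_t|$, with suprema over the segment from $w$ to $w+v$. Since $a\leq2$, it follows that
\begin{equation}\label{eq:key}
|\rho_t(w,v)|\leq Ct^{-2}\min\Big\{1,\frac{|v|^2}{t^2}\Big\}\Big(1+\frac{|v|}{t}\Big)^a\omega_t(w)\leq Ct^{-2-a}|v|^a\omega_t(w).
\end{equation}
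Consequently, \eqref{eq:identity} implies
\begin{equation}\label{eq:derivative}
|\psi'(t)|\leq Ct^{-1}\E\big[\omega_t(F)|T-I|\big]+Ct^{-1-a}\E[\omega_t(F)S].
\end{equation}

The set $\{w:\dist(w,\partial K)<r\}$ lies in $K^r\setminus K^{-r}$, a difference of nested convex sets. Thus $\PP(\dist(\gamma_tF,\partial K)<r)\leq Cr+2\kappa$ for $t\leq1/2$, by \eqref{eq:shell}. As $a>1$ and $\kappa=2C_0\tau$, we obtain for $t\in[\tau,1/2]$ that
\[
\E\omega_t(F)=\int_0^1\PP(\omega_t(F)>u)\dint u\leq\int_0^1(Ctu^{-1/a}+2\kappa)\dint u\leq Ct.
\]
For $t>1/2$ the same bound is trivial. Since $\omega_t\leq1$, it follows for $t\in[\tau,1)$ that
\[
\|\omega_t(F)\|_2\leq C\sqrt t\qquad\text{and}\qquad\E[\omega_t(F)S]\leq Ct\,\E S+\E|S-\E S|.
\]
Inserting this into \eqref{eq:derivative} and using the Cauchy--Schwarz inequality, we find
\begin{align*}
\kappa&\leq C\int_\tau^1\big(t^{-1/2}\|T-I\|_2+t^{-a}\,\E S+t^{-1-a}\sqrt{\Var S}\big)\dint t\\
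&\leq C\big(\|T-I\|_2+\kappa^{1-a}\,\E S+\kappa^{-a}\sqrt{\Var S}\big).
\end{align*}
One of the three terms in the last bracket is at least $\kappa/(3C)$, and each case gives \eqref{eq:goal}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

From now on $\eps:=s^{-1/d}$. The positive constants $C$ and $c$ may change from line to line and depend only on the quantities listed in the theorem under consideration. The following bound is proved in Section \ref{sec:cov}.

\begin{prop}\label{prop:cov}
Under the assumptions of Theorem \ref{thm:main}, $|\Sigma(s)-\Sigma|\leq Cs^{-1/d}$ for $s\geq1$.
\end{prop}

We recall the Mecke formula \cite[Theorems 4.1 and 4.4]{LP}. For a Poisson process $\cP$ with intensity measure $\mu$ and a measurable $\Phi\geq0$, it states that
\[
\E\sum_{z\in\cP}\Phi(z,\cP)=\int\E\Phi(z,\cP\cup\{z\})\,\mu(\textup{d}z).
\]
The same holds for sums over pairs of distinct points, with both points added and $\mu^2$ in place of $\mu$.

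The next two lemmas need only the assumptions of Theorem \ref{thm:exact}. As in \cite{CS}, we view the Poisson process as a family of independent blocks. Enumerate $\mathbb{Z}^d$ as $z_1,z_2,\dots$, put $Q_j:=\eps(z_j+[0,1)^d)$, and let $X_j:=\cP_{sg}\cap(Q_j\times\MM)$. The number $n_j$ of points of $X_j$ is Poisson distributed with mean at most $\|g\|_\infty$. Let $\zeta((x,m_x),\M)$ be the vector with entries $f_i(x)\xi_s^{(i)}((x,m_x),\M)$. Then
\[
F_s=s^{-1/2}\sum_{\ell\in L}(Y_\ell-\E Y_\ell),\qquad Y_\ell=Y_\ell(X):=\sum_{(x,m_x)\in X_\ell}\zeta((x,m_x),\cP_{sg}),
\]
where $L$ indexes the at most $Cs$ cubes that meet $A_1\cup\dots\cup A_m$. We may assume $p\leq1$, and we set
\[
a:=1+p/6,\qquad q:=2(2+a)=6+p/3.
\]

\begin{lemm}\label{lem:resample}
For all $\ell\in L$ and $j\in\N$, $\ \|Y_\ell(X^j)-Y_\ell(X)\|_q\leq Ce^{-c|z_\ell-z_j|}$.
\end{lemm}

\begin{proof}
Put $q':=6+p/2$. Jensen's inequality, the Mecke formula, H\"older's inequality, and \eqref{eq:mom} give
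\[
\E|Y_\ell|^{q'}\leq s\int_{Q_\ell}\E\big[(n_\ell+1)^{q'-1}|\zeta(\wx,\cP_{sg})|^{q'}\big]g(x)\dint x\leq C.
\]
Since $q'>q$, by H\"older's inequality it remains to show that $\PP(Y_\ell(X^j)\neq Y_\ell(X))\leq Ce^{-c|z_\ell-z_j|}$. We may assume that $j\neq\ell$ and $\E n_j>0$. Emptying $Q_j$ turns both $X$ and $X^j$ into $\eta_0:=\cP_{sg}\setminus X_j$. So, by the Mecke formula,
\[
\PP(Y_\ell(X^j)\neq Y_\ell(X))\leq2s\int_{Q_\ell}\PP\big(\zeta(\wx,\cP_{sg})\neq\zeta(\wx,\eta_0)\big)g(x)\dint x.
\]
Represent $\cP_{sg}$ as $\eta_{n_j}$, where $\eta_k$ consists of $\eta_0$ and the first $k$ terms of an i.i.d.\ sequence of marked points in $Q_j$, independent of $(\eta_0,n_j)$. By \eqref{eq:radius}, $\zeta(\wx,\eta_{k+1})\neq\zeta(\wx,\eta_k)$ forces $R_s(\wx,\eta_k)\geq r:=\dist(x,Q_j)$. Since $(k+n)!\geq k!\,n!$, we have $\PP(n_j>k)\leq e^{\|g\|_\infty}\PP(n_j=k)$. Hence the probability under the integral is at most
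\[
\sum_{k\geq0}\PP(n_j>k)\,\PP(R_s(\wx,\eta_k)\geq r)\leq e^{\|g\|_\infty}\,\PP(R_s(\wx,\cP_{sg})\geq r).
\]
As $r\geq\eps(|z_\ell-z_j|-\sqrt d)$, the claim follows from \eqref{eq:stab}.
\end{proof}

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var Z\leq\frac12\sum_k\|Z^{(k)}-Z\|_2^2$ for a square integrable function $Z$ of independent random elements, where $Z^{(k)}$ is obtained by resampling the $k$th element. By martingale convergence it also holds for countably many elements.

\begin{lemm}\label{lem:terms}
For $F=F_s$ we have $\sum_j\E|D_j|^2\leq C$ and
\[
\|T-\Sigma(s)\|_2+\E S_1+(\E S_a)^{1/a}+(\Var S_a)^{1/(2a+2)}\leq Cs^{-1/2}.
\]
\end{lemm}

\begin{proof}
Write the bound of Lemma \ref{lem:resample} as $Cb_{\ell j}^2$ with $b_{\ell j}:=e^{-c|z_\ell-z_j|/2}$. The row and column sums of $(b_{\ell j})$ are at most $C$. We have $V_j:=\sqrt s\,(U_j,D_j)=\sum_{\ell\in L}V_{\ell j}$, where
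\[
V_{\ell j}:=\big(Y_\ell(X^{[j]})-Y_\ell(X^{[j-1]}),\,Y_\ell(X^j)-Y_\ell(X)\big),\qquad\|V_{\ell j}\|_q\leq Cb_{\ell j}^2.
\]
Thus $\sup_j\|V_j\|_q\leq C$ and $\sum_j\|V_j\|_q\leq Cs$, whence $\sum_j\E|V_j|^r\leq Cs$ for $r\in[1,q]$. This gives $\sum_j\E|D_j|^2\leq C$, $\E S_1\leq Cs^{-1/2}$, and $\E S_a\leq Cs^{-a/2}$.

Let the superscript $(k)$ indicate that the pair $(X_k,X_k')$ is resampled. Each of the four arguments of $Y_\ell$ in $V_{\ell j}$ is a copy of $X$, and this operation resamples its $k$th coordinate. So $\|V_{\ell j}^{(k)}-V_{\ell j}\|_q\leq Cb_{\ell k}^2$ by Lemma \ref{lem:resample}. The same norm is also at most $2\|V_{\ell j}\|_q\leq Cb_{\ell j}^2$, and therefore at most $Cb_{\ell j}b_{\ell k}$. It follows that
\[
e_k:=\sum_j\|V_j^{(k)}-V_j\|_q\leq C\sum_{\ell\in L}b_{\ell k}\leq C\qquad\text{and}\qquad\sum_ke_k^2\leq C\sum_ke_k\leq Cs.
\]
For $u,v\in\R^m$ let $\Psi(u,v)$ be $|u||v|^{1+a}$ or an entry of $uv^\top$. In each case $\Psi(0)=0$ and
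\[
|\Psi(w)-\Psi(w')|\leq C(1+|w|+|w'|)^{1+a}|w-w'|,\qquad w,w'\in\R^{2m}.
\]
Since $(1+a)/q+1/q=1/2$, H\"older's inequality shows that $Z:=\sum_j\Psi(V_j)$ converges in $L^2$ and that $\|Z^{(k)}-Z\|_2\leq Ce_k$. The Efron--Stein inequality gives $\Var Z\leq Cs$. Hence $\Var S_a\leq Cs^{-1-a}$, and each entry of $T$ has variance at most $C/s$. Finally, $\E T=\Sigma(s)$ by Lemma \ref{lem:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cov}, $\Sigma$ is the limit of $\Sigma(s)$ and so is positive semi-definite. Apply Theorem \ref{thm:general} with $F=F_s$ and $\Theta=\Sigma$. By Lemma \ref{lem:terms} and Proposition \ref{prop:cov}, each bound is at most $C(s^{-1/2}+s^{-1/d})$. This proves the claim because $d\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Combine Theorem \ref{thm:general} for $\Theta=\Sigma(s)$ with Lemma \ref{lem:terms}. For $\dd_2$ this gives the factor $1+\beta_s$. It is at most $C\beta_s$, since $\beta_s^{-2}\leq\|\Sigma(s)\|_{op}\leq\E|T|\leq C$.
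\end{proof}

\section{Convergence of the covariances}\label{sec:cov}

We work under the assumptions of Theorem \ref{thm:main} and fix $i$, $j$, and $s$. With $\Gamma:=\partial A_i\cup\partial A_j$, all errors at a point $x$ will be measured by
\[
\delta(x):=\eps+\big(1+\dist(x,\Gamma)/\eps\big)^{-2}.
\]
By \eqref{eq:boundary} and the boundedness of $A_i$, we have $\lambda_d(\{x\in A_i:\dist(x,\Gamma)\leq r\})\leq Cr$ for all $r>0$. Hence
\begin{equation}\label{eq:delta}
\int_{A_i}\delta(x)\dint x\leq C\eps+\int_0^1C\eps u^{-1/2}\dint u\leq C\eps.
\end{equation}
Moreover, for $r\geq1$,
\begin{equation}\label{eq:dichotomy}
r^2\delta(x)\geq1/4\qquad\text{or}\qquad B(x,r\eps)\cap\Gamma=\emptyset.
\end{equation}
In the second case the ball lies entirely inside or entirely outside each of $A_i$ and $A_j$.

Until the end of Lemma \ref{lem:pair} we fix $x\in A_i$ with $g(x)>0$. The first lemma rests on the classical formula for the Hellinger distance between Poisson processes; see, for example, \cite[Chapter 3]{Re}.

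\begin{lemm}\label{lem:hellinger}
Let $r\geq1$, and let $\Phi(\M)$ depend only on $\M\cap\wB(x,r\eps)$ and possibly on independent marks. Then
\[
g(x)\,\big|\E\Phi(\cP_{sg})-\E\Phi(\cP_{sg(x)})\big|\leq Cr^d\delta(x)\big(\|\Phi(\cP_{sg})\|_2+\|\Phi(\cP_{sg(x)})\|_2\big).
\]
\end{lemm}

\begin{proof}
In the first case of \eqref{eq:dichotomy} the bound is trivial. Otherwise $B:=B(x,r\eps)\subseteq A_i\subseteq W$, so $g$ is Lipschitz on $B$. On $B\times\MM$, the law of $\cP_{sg}$ has the density
\[
\Lambda(\M):=\exp\Big(s\int_B(g(x)-g(z))\dint z\Big)\prod_{(z,m_z)\in\M,\ z\in B}\frac{g(z)}{g(x)}
\]
with respect to that of $\cP_{sg(x)}$. Evaluate $\Lambda$ and $\Phi$ at $\cP_{sg(x)}$. The generating functional of the Poisson process gives $\E\sqrt\Lambda=\exp\big(-\frac s2\int_B(\sqrt{g(z)}-\sqrt{g(x)})^2\dint z\big)$. Therefore
\[
\|\sqrt\Lambda-1\|_2^2=2-2\,\E\sqrt\Lambda\leq s\int_B\frac{(g(z)-g(x))^2}{g(x)}\dint z\leq\frac{Cr^{d+2}\eps^2}{g(x)}.
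\]
The difference of the two expectations is $\E[(\sqrt\Lambda-1)(\Phi\sqrt\Lambda+\Phi)]$, and $\|\Phi\sqrt\Lambda\|_2=\|\Phi(\cP_{sg})\|_2$. The Cauchy--Schwarz inequality finishes the proof, since $g$ is bounded, $d/2+1\leq d$, and $\eps\leq\delta(x)$.
\end{proof}

Now let $y\in\R^d\setminus\{x\}$ and $\varrho:=|x-y|/\eps$. We abbreviate
\[
u(\M):=\xi_s^{(i)}(\wx,\M),\qquad v(\M):=\xi_s^{(j)}(\wy,\M),\qquad w(\M):=\xi_s^{(j)}((x,M_y),\M+x-y),
\]
where $v$ is used only for $y\in A_j$. In that case \eqref{eq:scaled} and \eqref{eq:shift} give $|v-w|\leq C\eps\varrho$. For $\cP\in\{\cP_{sg},\cP_{sg(x)}\}$ and $\phi\in\{v,w,v-w\}$ put
\[
\pi(\cP):=\E\big[\xi_s^{(i)}(\wx,\cP)\,\xi_s^{(j)}(\wx,\cP)\big],\qquad
\chi(\phi,\cP):=\E\big[u(\cP^{\wy})\,\phi(\cP^{\wx})\big]-\E u(\cP)\,\E\phi(\cP).
\]

\begin{lemm}\label{lem:pair}
We have
\begin{align}
|\chi(w,\cP_{sg(x)})|&\leq Ce^{-c\varrho},\label{eq:decay}\\
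g(x)\,|\chi(v,\cP_{sg})-\chi(w,\cP_{sg(x)})|&\leq C\delta(x)e^{-c\varrho}\qquad\text{if }y\in A_j,\label{eq:pair}\\
g(x)\,|\pi(\cP_{sg})-\pi(\cP_{sg(x)})|&\leq C\delta(x).\label{eq:diagonal}
\end{align}
\end{lemm}

\begin{proof}
Let $r_u(\M)$, $r_v(\M)$, and $r_w(\M)$ be the values of $\lceil R_s/\eps\rceil$ at the arguments that define $u(\M)$, $v(\M)$, and $w(\M)$, and put $r_{v-w}:=\max\{r_v,r_w\}$. For $n,k\geq0$ let
\[
I_n:=\one\{r_u(\cP)=n\},\qquad J_k:=\one\{r_\phi(\cP)=k\}.
\]
By \eqref{eq:intrinsic}, the points in a ball around the scored point determine whether $R_s$ is at most the radius of that ball and, if it is, the value of $R_s$. So, by \eqref{eq:radius}, for $\A\subseteq\{\wy\}$ the variable $u(\cP\cup\A)I_n$ depends only on $M_x$ and the restrictions of $\cP$ and $\A$ to $\wB(x,n\eps)$. Likewise, for $\A'\subseteq\{\wx\}$, the variable $\phi(\cP\cup\A')J_k$ depends only on $M_y$ and the restrictions of $\cP$ and $\A'$ to $\wB(y,k\eps)$. If $n+k<\varrho$, these balls are disjoint. Then the added points have no effect and the two variables are independent. Hence
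\begin{equation}\label{eq:series}
\chi(\phi,\cP)=\sum_{n+k\geq\varrho}\Big(\E\big[u(\cP^{\wy})I_n\,\phi(\cP^{\wx})J_k\big]-\E[u(\cP)I_n]\,\E[\phi(\cP)J_k]\Big).
\end{equation}
We use this for $\phi=v$ with either process, and for $\phi\in\{w,v-w\}$ with $\cP_{sg(x)}$. In these cases H\"older's inequality, \eqref{eq:stab}, \eqref{eq:mom}, and the stationarity of $\cP_{sg(x)}$ give
\begin{equation}\label{eq:L4}
\|u(\cP\cup\A)I_n\|_4\leq Ce^{-cn},\qquad\|\phi(\cP\cup\A')J_k\|_4\leq Ce^{-ck},
\end{equation}
with an extra factor $\eps\varrho$ in the second bound if $\phi=v-w$. Thus \eqref{eq:series} converges absolutely. Summing it yields \eqref{eq:decay} and
\begin{equation}\label{eq:translation}
|\chi(v-w,\cP_{sg(x)})|\leq C\eps e^{-c\varrho}.
\end{equation}

Next take $\phi=v$. As $n+k\geq\varrho$, each of the three expectations in the $(n,k)$th term of \eqref{eq:series} involves only the points in $B(x,2(n+k)\eps)$. Applying Lemma \ref{lem:hellinger} to each of them and using \eqref{eq:L4}, we obtain
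\[
g(x)\,|\chi(v,\cP_{sg})-\chi(v,\cP_{sg(x)})|\leq C\delta(x)\sum_{n+k\geq\varrho}(n+k)^de^{-c(n+k)}.
\]
Together with \eqref{eq:translation} and the linearity of $\chi$ in $\phi$, this proves \eqref{eq:pair}.

Finally, apply Lemma \ref{lem:hellinger} with $r=n+1$ to $\xi_s^{(i)}(\wx,\cP)\,\xi_s^{(j)}(\wx,\cP)I_n$. As in \eqref{eq:L4}, its $L^2$-norm is at most $Ce^{-cn}$ for both processes. Summing over $n$ gives \eqref{eq:diagonal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Put $g_i:=f_ig$ and $g_j:=f_jg$. Recall that $\pi$ depends on $x$ and that $\chi$ depends on $x$ and $y$. Points with $g(x)=0$ contribute nothing below. As in \cite{Pe,SY}, the Mecke formula gives
\[
\sigma_{ij}(s)=\int_{A_i}g_i(x)f_j(x)\,\pi(\cP_{sg})\dint x+s\int_{A_i}\int_{A_j}g_i(x)g_j(y)\,\chi(v,\cP_{sg})\dint y\dint x.
\]
Dilation by $s^{1/d}$ about $x$ turns $\cP_{sg(x)}$ into a copy of $\cP_{g(x)}$. Hence \eqref{eq:scaled} and the substitution $y=x+\eps z$ transform \eqref{eq:sigma} into
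\[
\sigma_{ij}=\int_{A_i}g_i(x)f_j(x)\,\pi(\cP_{sg(x)})\dint x+s\int_{A_i}\int_{\R^d}g_i(x)g_j(x)\,\chi(w,\cP_{sg(x)})\dint y\dint x.
\]
The single integrals differ by at most $C\eps$, by \eqref{eq:diagonal} and \eqref{eq:delta}. On $A_i\times\R^d$, the integrands of the double integrals differ by
\[
\one\{y\in A_j\}\,g_i(x)g_j(y)\big(\chi(v,\cP_{sg})-\chi(w,\cP_{sg(x)})\big)+g_i(x)\big(g_j(y)-g_j(x)\big)\chi(w,\cP_{sg(x)}).
\]
The function $g_j$ is bounded, Lipschitz on $A_j$, and zero elsewhere. So \eqref{eq:dichotomy} with $r=1+\varrho$ gives $|g_j(y)-g_j(x)|\leq C(1+\varrho)^2\delta(x)$. By \eqref{eq:decay} and \eqref{eq:pair}, the last display is therefore at most $C\delta(x)e^{-c|x-y|/\eps}$ in absolute value. Since $s\int_{\R^d}e^{-c|x-y|/\eps}\dint y\leq C$, the bound \eqref{eq:delta} shows that the double integrals also differ by at most $C\eps=Cs^{-1/d}$.
\end{proof}

\end{document}
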